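\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cO}{{\cal O}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\eps}{\epsilon}

\begin{document}

\begin{center}
{\Large \bf On multi-gluon QCD backgrounds to exclusive\\[2mm]
$H\to b\bar b$ production in gluon and photon collisions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Exclusive measurements of $H\to b\bar b$, at the LHC or at a photon collider, rely on the vanishing of the massless $gg,\gamma\gamma\to q\bar q$ Born amplitudes for $J_z=0$. Radiation lifts this zero. For one gluon the soft spectrum is known to behave as $E^3dE$, which is two orders below the eikonal term in the amplitude and is not determined by the usual soft theorems. We derive the first non-vanishing soft term of the tree amplitude for any number of gluons, with arbitrary helicities and energy ratios and with exact colour dependence. It equals the $|J_z|=2$ Born amplitude, divided by a known spinor factor, times Wilson lines with a single insertion of a covariant derivative of the field strength. The $E^3dE$ law thus holds for the total radiated energy at every multiplicity. We give two infinite families of emission kernels in closed form, the complete colour-singlet result for two soft gluons, and an approximation which is uniform in the quark mass. We also find the leading term when any number of gluons are collinear with the two quark jets.
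\end{abstract}

\section{Introduction}

A Higgs boson can be produced with no accompanying hadronic activity in two ways: in the central exclusive reaction $pp\to p+H+p$, and as a resonance in $\gamma\gamma$ collisions. Both give access to the $b\bar b$ decay mode, because both select an initial state with $J_z=0$. At a photon collider this is arranged by polarising the beams. In the proton case it holds for forward outgoing protons, and the two fusing gluons, denoted by $gg^{PP}$, are also in a colour singlet \cite{KMR}. For massless quarks
\begin{equation}
\cM_{\rm Born}(gg,\gamma\gamma\to q\bar q;\ J_z=0)=0 ,
\label{zero}
\end{equation}
so the leading QCD continuum is absent.

An additional gluon removes the zero, as was shown for photons in \cite{BKSO}. Khoze, Ryskin and Stirling \cite{KRS} calculated the amplitude for $gg^{PP}\to q\bar qg$ and found two properties which limit its ability to imitate a two-jet signal. The spectrum of a soft gluon is
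\begin{equation}
d\sigma/dE\ \propto\ E^3 ,
\label{cube}
\end{equation}
and there is no singularity when the gluon is parallel to the quark or the antiquark. The three-parton process was later shown to have radiation zeros \cite{HL} and was included in an event generator \cite{SC}. Five-parton amplitudes with massive quarks are given in \cite{OS}.

These results concern one gluon. In that case every non-zero massless amplitude is maximally helicity violating (MHV), or the conjugate of one, and its limits can be read off from a single term. This is no longer true for two or more gluons. Exact tree amplitudes are available at all multiplicities \cite{DHPS}, but they are sums of a rapidly growing number of terms. To our knowledge, no factorisation formula has been given for their soft limit when the Born amplitude vanishes as in (\ref{zero}).

The aim of this paper is to derive such a formula for
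\begin{equation}
gg^{PP},\ \gamma\gamma\,(J_z=0)\ \to\ q\bar q+n\ {\rm gluons}
\end{equation}
at arbitrary $n$, and so to extend both properties found in \cite{KRS}, with their coefficients, to all multiplicities. Section~2 explains why the existing factorisation theorems are not sufficient. The results are stated in Section~3, the main one being Eq.~(\ref{main}). Section~4 contains explicit expressions, checks and consequences. The derivations are in the Appendix.

\section{On radiation from a $J_z=0$ initial state}

\subsection{Classification of the contributions}

For an exact $J_z=0$ state, a $b\bar b$ pair can be produced in spite of (\ref{zero}) through
\begin{itemize}
\item[(i)] the quark mass, which gives a cross section of relative order $m_b^2/s$;
\item[(ii)] loop corrections, studied in \cite{JT,FKM,KRS,SKMR};
\item[(iii)] real radiation.
\end{itemize}
We treat (iii) at tree level, and combine it with (i) in Section~4.4. The incoming gluons are on shell, as in \cite{KRS}. In proton collisions this requires the radiated transverse momenta to be large compared with that of the screening gluon. Emission from the screening gluon \cite{KRM} and the $|J_z|=2$ admixture are separate effects, which we do not consider.

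\subsection{Existing soft and collinear theorems}

Let $n$ gluon momenta be scaled by a common factor $\eps\to0$. A generic amplitude grows as $\eps^{-n}$, and the coefficient is an eikonal current acting on the Born amplitude \cite{BG2,CG}. This current is known for arbitrary $n$, both in colour-ordered form \cite{BG2,Geo} and, recently, as an exponential in colour space \cite{LLZ}. The next order is given by the Low--Burnett--Kroll theorem \cite{LBK} and by its double-soft extensions \cite{DS}. All these terms are linear in the non-radiative amplitude, and vanish in our case.

The law (\ref{cube}) arises one order further down. Single emission at that order has been analysed by Beneke, Santana and Stillger \cite{BSS}. It contains a local field-strength operator whose coefficient is not in general determined by the non-radiative amplitude, and has to be found by matching to the radiative one. We shall see that for the present processes the whole term is fixed, for every $n$, by a non-radiative amplitude with \emph{different helicities}. The additional information comes from the supersymmetry Ward identities obeyed by QCD tree amplitudes \cite{SWI,MP}.

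The collinear problem is similar, since the leading splitting amplitudes again multiply (\ref{zero}). Subleading two-particle collinear limits have been studied in \cite{BMSV,CES}. Here we need the subleading term for any number of collinear gluons.

\section{The $gg,\gamma\gamma\to q\bar q+ng$ hard process at $J_z=0$}

\subsection{Notation}

All momenta and helicities are outgoing. The initial gluons are $1^+$ and $2^+$, the quark is $3^+$ and the antiquark is $4^-$. The other three $J_z=0$ configurations follow by parity and charge conjugation. Radiated gluons are labelled $c,d,\ldots$, and $(a,b)$ stands for $(1,2)$ or $(2,1)$. We use $\ab{ij}[ji]=2p_i\cdot p_j$, $\langle i|k|j]=\ab{ik}[kj]$, and $SU(N)$ generators with $\Tr T^cT^d=\delta^{cd}$. Up to an overall phase \cite{MP},
\begin{equation}
\cM=g^{n+2}\sum_\sigma T^{\sigma_1}\cdots T^{\sigma_{n+2}}\,A(3^+,\sigma,4^-),
\label{colour}
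\end{equation}
where the sum runs over the orderings of all the gluons. If $j$ is the only gluon of negative helicity, then
\begin{equation}
A=\frac{X(j)}{\ab{3\sigma_1}\ab{\sigma_1\sigma_2}\cdots\ab{\sigma_{n+2}4}\ab{43}},
\qquad X(j)=\ab{3j}\ab{4j}^3 .
\label{mhv}
\end{equation}
In particular, the $|J_z|=2$ Born amplitude with helicities $1^-2^+$ is $X(1)B_{ab}$, where
\begin{equation}
B_{ab}=\frac1{\ab{3a}\ab{ab}\ab{b4}\ab{43}},\qquad
B_0\equiv B_{12}+B_{21}=\frac{-1}{\ab{31}\ab{14}\ab{32}\ab{24}} .
\end{equation}

For an ordered list $P=c_1\ldots c_m$ of distinct gluons, let $k_P$ be the total momentum and $T^P=T^{c_1}\cdots T^{c_m}$. The Berends--Giele currents \cite{BG1} are the coefficients of a classical field \cite{RS},
\begin{equation}
\cA_\mu(x)=\sum_{P\ne\emptyset}T^P\cA_\mu(P)\,e^{ik_P\cdot x},\qquad [\Pi^\mu,G_{\mu\nu}]=0,
\label{field}
\end{equation}
with $\Pi_\mu=-i\partial_\mu+\cA_\mu$ and $G_{\mu\nu}=[\Pi_\mu,\Pi_\nu]$. The one-gluon terms are
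\begin{equation}
\cA_\mu(c^+)=-\frac{\langle r|\gamma_\mu|c]}{2\ab{rc}},\qquad
\cA_\mu(c^-)=-\frac{\langle c|\gamma_\mu|r]}{2[cr]},
\label{pol}
\end{equation}
where $r$ is a reference momentum. The coefficients of a product of two such series are $(YZ)(P)=\sum_{P=RS}Y(R)Z(S)$, the sum being over all ways of cutting the list in two. In the Lorenz gauge, (\ref{field}) becomes the recursion
\[
k_P^2\,\cA_\nu(P)=-[\cA^\mu,\,G_{\mu\nu}-i\partial_\mu\cA_\nu](P).
\]

The Wilson line of the hard parton $i$, and the dipole formed by two such lines, are defined by
\begin{equation}
W_i(\emptyset)=1,\qquad W_i(P)=\frac{(W_i\;p_i\cdot\cA)(P)}{p_i\cdot k_P},\qquad U_{ij}=W_iW_j^{-1}.
\label{wilson}
\end{equation}
Equivalently, $W_i$ is the transformation to the gauge $p_i\cdot\cA=0$. The coefficients $U_{ij}(P)$ are the ordinary, gauge-invariant, multi-gluon eikonal factors. For example,
\begin{equation}
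U_{ij}(c_1^+\ldots c_m^+)=\frac{\ab{ij}}{\ab{ic_1}\ab{c_1c_2}\cdots\ab{c_mj}},\qquad
U_{ij}(c^-)=-\frac{[ij]}{[ic][cj]} .
\label{eik}
\end{equation}

\subsection{Soft gluons}

We introduce the gauge-covariant fields
\begin{equation}
f=\tfrac12\langle4|\gamma^\mu\gamma^\nu|4\rangle\,G_{\mu\nu},\qquad
V_\mu=\tfrac12\langle3|\gamma_\mu\gamma^\nu|4\rangle\,[\Pi_\nu,f],
\label{V}
\end{equation}
and denote by $\cD$ the first-order variation under $\cA_\mu\to\cA_\mu+V_\mu$. It obeys the Leibniz rule. Varying (\ref{wilson}) gives $\cD W_i=E_iW_i$, and hence
\begin{equation}
\cD U_{ij}=E_iU_{ij}-U_{ij}E_j,\qquad
E_i(P)=\frac{(W_i\;p_i\cdot V\;W_i^{-1})(P)}{p_i\cdot k_P},
\label{E}
\end{equation}
with $E_i(\emptyset)=0$. Each kernel $E_i(P)$ is gauge invariant, and $E_3=0$.

Now scale all $n$ radiated momenta by $\eps$, and their spinors by $\sqrt\eps$. Their directions and energy ratios are fixed, and no two partons are collinear. Then, for every $n$, every assignment of helicities to the soft gluons, and every distribution of these gluons into three lists $P_0,P_1,P_2$, we have
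\begin{equation}
\boxed{\begin{aligned}
&A(3^+,P_0,a^+,P_1,b^+,P_2,4^-)\\
&\qquad=B_{ab}\;\cD\big[U_{3a}(P_0)\,U_{ab}(P_1)\,U_{b4}(P_2)\big]+\cO(\eps^{3-n}).
\end{aligned}}
\label{main}
\end{equation}
The first term is homogeneous of degree $2-n$. One group of gluons is emitted through a kernel $E_i$, and all the others are emitted eikonally. The way in which the hard partons absorb the recoil affects only the remainder. The proof is given in Appendices A.1--A.3.

To sum over orderings, regard $U_{ij}=\sum_PT^PU_{ij}(P)$ as a colour matrix, and keep the terms in which each gluon occurs exactly once. We project on the singlet with $\delta^{a_1a_2}/(N^2-1)$, where $a_{1,2}$ are the initial colours. Using $\sum_eT^eYT^e=\Tr Y-Y/N$ and $U_{3a}U_{ab}U_{b4}=U_{34}$, we obtain to the same accuracy
\begin{equation}
\cM^{PP}=\frac{g^{n+2}}{N^2-1}\,\cD\Big[B_{12}U_{31}U_{24}\Tr U_{12}
+B_{21}U_{32}U_{14}\Tr U_{21}-\frac{B_0}{N}U_{34}\Big].
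\label{PP}
\end{equation}

For photons each initial $gT$ is replaced by $\sqrt2\,eQ_q$, and only $\cD U_{34}$ remains. Since $p_4\cdot V=\ab{34}[p_4\cdot\Pi,f]$ is a total derivative along the antiquark line, $E_4=\ab{34}W_4fW_4^{-1}$. Therefore
\begin{equation}
\cM^{\gamma\gamma}=-2e^2Q_q^2\,g^n\,B_0\ab{34}\;W_3\,f\,W_4^{-1}.
\label{gaga}
\end{equation}
Thus in the photon case one local field-strength operator at the hard vertex generates the soft background at all multiplicities. In the gluon case there are also the insertions $E_1$ and $E_2$, which extend along the incoming lines.

\subsection{Collinear gluons}

Let the gluons in the list $P$ lie at angles of order $\theta\to0$ from the quark, and those in $P'$ at angles of order $\theta$ from the antiquark. The energy fractions and the ratios of angles are fixed, and $n=|P|+|P'|$. A generic amplitude would grow as $\theta^{-n}$.

Denote the ordinary tree splitting amplitudes of the quark, the antiquark and a negative-helicity gluon by $\Sp(3,R)$, $\Sp(P',4)$ and $\Sp^-(S)$. They are normalised by $\Sp(3)=\Sp(4)=\Sp^-(c^-)=1$ and $\Sp^-(c^+)=0$. We show in Appendix A.5 that
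\begin{align}
A(3^+,P,a^+,b^+,P',4^-)={}&B_{ab}\ab{43}^3\,\Sp(P',4)
\sum_{\substack{P=RS\\ S\ne\emptyset}}\frac{z_S}{\sqrt{1-z_S}}\,\Sp(3,R)\,\Sp^-(S)\nonumber\\
&+\cO(\theta^{2-n}).
\label{coll}
\end{align}
Here $z_S$ is the fraction of the quark jet energy carried by $S$, and $B_{ab}\ab{43}^3$ is evaluated with the jet momenta. The displayed term is of order $\theta^{1-n}$. All other colour orderings are $\cO(\theta^{2-n})$.

The initial gluons are adjacent in (\ref{coll}). Consequently, in this limit the $gg^{PP}$ and $\gamma\gamma$ amplitudes differ only by the replacement $g^2/N\to2e^2Q_q^2$, whatever the number of gluons.

\section{Explicit results and discussion}

\subsection{The emission kernels}

Any kernel can be calculated from (\ref{E}) by a finite recursion. It vanishes if all the gluons have positive helicity. In two other cases it is a single term at every multiplicity (see Appendix A.4). If $c$ is the only negative-helicity gluon in $P=c_1\ldots c_m$, then
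\begin{equation}
E_i(P)=-\frac{\ab{3i}\ab{ic}\ab{4c}^3}{\ab{ic_1}\ab{c_1c_2}\cdots\ab{c_mi}} .
\label{oneminus}
\end{equation}
If all the gluons have negative helicity, then
\begin{equation}
E_i(P)=\frac{(-1)^m\ab{3i}\,\langle4|k_P|i]^3}{2p_i\cdot k_P\;[ic_1][c_1c_2]\cdots[c_mi]} .
\label{allminus}
\end{equation}
For $m=1$ both give $E_i(c^-)=\ab{3i}\ab{4c}^3/\ab{ic}$.

\subsection{One and two gluons}

For one gluon the Schouten identity gives $\cD U_{ij}(c^-)=X(c)U_{ij}(c^+)$, and (\ref{PP}) becomes
\begin{equation}
\cM^{PP}=g^3T^cX(c)\Big[\frac{B_0}{N}\,U_{34}(c^+)-\frac{N}{N^2-1}(B_{12}-B_{21})\,U_{12}(c^+)\Big].
\label{one}
\end{equation}
This is the sum of six orderings found in \cite{KRS}, where the two with $c$ between the initial gluons have relative weight $-1/(N^2-1)=-1/8$. Likewise, for $N=3$ the square of (\ref{coll}), averaged over initial helicities, is
\[
\frac{4g^6}{9}\,\frac{s}{E_T^4}\,\frac{z^2}{1-z},
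\]
where $E_T$ is the transverse energy of the jets. At $E_T^2=s/4$ this reproduces the boundary value $F=64/9$ of the Dalitz-plot function of \cite{KRS}.

For two soft gluons,
\begin{equation}
\cM^{PP}=\frac{g^4}{N^2-1}\big[T^cT^d\,C(cd)+T^dT^c\,C(dc)+\delta^{cd}\,C_0\big],
\end{equation}
where
\begin{align}
C(cd)&=N\sum_{(a,b)}B_{ab}\,\cD\big[U_{3a}(cd)+U_{3a}(c)U_{b4}(d)+U_{b4}(cd)\big]
-\frac{B_0}{N}\,\cD U_{34}(cd),\nonumber\\
C_0&=B_0\,\cD\big[U_{12}(c)U_{12}(d)\big].
\end{align}
In $C_0$ we have used the eikonal identity $U_{ij}(cd)+U_{ij}(dc)=U_{ij}(c)U_{ij}(d)$. The variations are
\begin{align}
\cD U_{ij}(c)&=E_i(c)-E_j(c),\nonumber\\
\cD U_{ij}(cd)&=E_i(cd)-E_j(cd)+E_i(c)U_{ij}(d)-U_{ij}(c)E_j(d).
\label{two}
\end{align}
Equations (\ref{eik}), (\ref{oneminus}) and (\ref{allminus}) give every entry, for all four helicity assignments. With $C_+=C(cd)+C(dc)$, the sum over final colours is
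\begin{align}
\sum|\cM^{PP}|^2=\frac{g^8}{N^2-1}\Big[&N\big(|C(cd)|^2+|C(dc)|^2+|C_0|^2\big)\nonumber\\
&-\frac{|C_+|^2}{N}+2\,{\rm Re}\,(C_0^*C_+)\Big].
\end{align}

Note that $C(cd)$ contains the term $-N(B_{12}-B_{21})[E_1(cd)-E_2(cd)]$. For $c^-d^-$ this has poles in $p_{1,2}\cdot(k_c+k_d)$, at which the pair reverses the helicity of an incoming gluon. Such a term cannot be obtained by multiplying (\ref{one}) by a single-gluon eikonal factor.

\subsection{A check beyond the MHV sector}

The proof of (\ref{main}) applies equally when $3^+$ and $4^-$ are gluons. The only change is $\langle3|\to\langle4|$ in $V_\mu$, that is $\ab{3i}\to\ab{4i}$ in the kernels. We can therefore compare with the known six-gluon amplitude \cite{BCF},
\begin{align}
A(3^+,1^+,2^+,c^-,d^-,4^-)=\frac1{\langle1|p_3+p_4|d]}\bigg[&
\frac{\langle4|p_1+p_3|2]^3}{\ab{43}\ab{31}[2c][cd]\,s_{2cd}}\nonumber\\
&+\frac{\langle c|k_d+p_4|3]^3}{\ab{12}\ab{2c}[d4][43]\,s_{d43}}\bigg],
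\end{align}
where $s_{ijk}$ is the invariant mass squared of three partons. Put $K=k_c+k_d$, so that $\langle4|p_1+p_3|2]=-\langle4|K|2]$. In the soft limit
\[
s_{2cd}\to2p_2\cdot K,\qquad s_{d43}\to\ab{34}[43],\qquad \langle1|p_3+p_4|d]\to-\ab{12}[2d],
\]
and momentum conservation gives $\ab{31}[43]\to-\ab{12}[24]$. The amplitude tends to
\begin{equation}
\frac1{\ab{43}\ab{31}\ab{12}[2d]}\bigg[\frac{\langle4|K|2]^3}{2p_2\cdot K\,[2c][cd]}
+\frac{\ab{4c}^3[24]}{\ab{2c}[d4]}\bigg].
\end{equation}
Since now $E_4=0$, Eqs.~(\ref{main}) and (\ref{two}) predict $B_{12}[E_2(c^-d^-)+E_2(c^-)U_{24}(d^-)]$. The two expressions agree term by term.

\subsection{Spectra and the quark mass}

The leading terms (\ref{PP}) and (\ref{gaga}) do not vanish identically for any $n\ge1$. To see this, let $c$ be the only negative-helicity gluon, so that they are sums of the expressions (\ref{mhv}). Take residues successively at $\ab{3d_1}=0,\ldots,\ab{3d_{n-1}}=0$ for the other gluons. What remains is a non-zero multiple of $T^{d_1}\cdots T^{d_{n-1}}$ times the one-gluon amplitude.

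Let $E$ be the total radiated energy. Integrate the directions and energy fractions over any fixed region of non-zero volume that stays away from further soft and collinear singularities. The phase space is proportional to $E^{2n-1}dE$ and the squared amplitude to $E^{4-2n}$. Hence
\begin{equation}
\frac{d\sigma_n(J_z=0)}{dE}=\kappa_nE^3\,\big[1+\cO(E/\sqrt s)\big],\qquad \kappa_n>0,
\label{spectrum}
\end{equation}
for every $n$, where $\kappa_n$ is determined by the integral of the square of (\ref{PP}) or (\ref{gaga}). The suppression relative to $dE/E$ is thus $E^4$ for the whole event, however many gluons share the energy. In the same way, (\ref{coll}) and the collinear phase space $\theta^{2n-1}d\theta$ give $d\sigma_n\propto\theta\,d\theta$ for the overall angular size of the jets. For the Higgs signal the corresponding distribution is $d\theta/\theta$.

The quark mass $m$ can be included uniformly. Set $s=1$ and consider $H(\eps,m^2)=\eps^{2n}\sum|\cM|^2$, summed over final spins and colours. Take a family of large-angle configurations that is analytic in $\eps$ and $m^2$. Each propagator denominator is a power of $\eps$ times a non-vanishing analytic function, and no diagram grows faster than $\eps^{-n}$. The spin traces are even in $m$. So $H$ is analytic near the origin, and
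\[
H(\eps,m^2)=H(0,m^2)+H(\eps,0)-H(0,0)+\cO(\eps m^2).
\]
Here $H(0,0)=0$, and the leading term of $H(\eps,0)$ is given by (\ref{main}). It follows that
\begin{equation}
\sum|\cM|^2=\sum|\cM_{\rm eik}(m)|^2+\sum|\cM_{\cD}|^2
+\cO\Big(\eps^{1-2n}\Big[\frac{m^2}{s}+\eps^4\Big]\Big).
\label{mass}
\end{equation}
In this formula $\cM_{\cD}$ is (\ref{PP}) or (\ref{gaga}). The amplitude $\cM_{\rm eik}(m)$ is the usual eikonal current acting on the massive $J_z=0$ Born amplitude, with the singlet projection made afterwards. The two terms are of order $\eps^{-2n}m^2/s$ and $\eps^{4-2n}$, so the error is one power of $\eps$ down whichever of them dominates. They are comparable at $E/\sqrt s\sim(m^2/s)^{1/4}$, with the same exponent for all $n$. Below this scale the mass term restores the $dE/E$ spectrum.

\section{Summary}

We have extended the soft and collinear results of \cite{KRS} for the $J_z=0$ radiative background from one gluon to any number. The soft limit is given by (\ref{main}) for all helicities and colours. Although it lies two orders below the eikonal approximation, it requires no hard input other than the $|J_z|=2$ Born amplitude. The collinear limit is given by (\ref{coll}). At every multiplicity, neither the overall energy of the radiation nor the overall angular size of the jets produces a logarithm for massless quarks. The usual singularities in the ratios of energies and angles remain.

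These statements hold at tree level and for gluon radiation. A prediction for the background rate with experimental cuts also needs the virtual corrections and the emission of additional quark pairs, which we have not calculated.

\appendix
\section*{Appendix: Derivation of the multi-gluon amplitudes}

\subsection*{A.1\quad An exact relation between $J_z=0$ and $|J_z|=2$}

Colour-ordered tree amplitudes with one massless quark line equal those with one gluino line in ${\cal N}=4$ Yang--Mills theory \cite{MP,DHPS}. All amplitudes of that theory with a given ordering are collected in a polynomial $\Omega$ in Grassmann variables $\eta_j^I$, $I=1,\ldots,4$ \cite{Nair}. Monomials of degree $0,1,2,3,4$ in $\eta_j$ select helicity $1,\frac12,0,-\frac12,-1$ for particle $j$. Our quark pair corresponds to $\eta_3^1\,\eta_4^2\eta_4^3\eta_4^4$. The Ward identities state that
\begin{equation}
\sum_j\ab{\xi j}\,\eta_j^I\;\Omega=0
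\label{ward}
\end{equation}
for each $I$ and any spinor $\xi$. We use them to eliminate the variables of one leg, a standard device \cite{EFK}.

For flavour $I$ take $\xi=\xi_I$, with
\begin{equation}
|\xi_1\rangle=|3\rangle,\qquad |\xi_2\rangle=|\xi_3\rangle=|\xi_4\rangle=|4\rangle .
\label{xi}
\end{equation}
Set to zero all the $\eta_2^I$, as well as $\eta_3^{2},\eta_3^3,\eta_3^4$ and $\eta_4^1$. Legs 2, 3 and 4 then drop out of the sum in (\ref{ward}), which becomes
\begin{equation}
\Big(\eta_1^I+\frac{q^I}{\ab{\xi_I1}}\Big)\Omega=0,\qquad q^I=\sum_c\ab{\xi_Ic}\,\eta_c^I .
\end{equation}
The last sum runs over the radiated particles only. Thus $\Omega$ is the product of these four linear factors and a polynomial independent of $\eta_1$. That polynomial must be the coefficient of $\eta_1^1\eta_1^2\eta_1^3\eta_1^4$ in $\Omega$. Setting $\eta_1=0$ and selecting the quark pair, we find
\begin{equation}
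\Omega(1^+2^+3^+4^-;\eta_c)=\frac{q^1q^2q^3q^4}{X(1)}\;\Omega(1^-2^+3^+4^-;\eta_c).
\label{exact}
\end{equation}
This holds for arbitrary momenta. In the soft limit the prefactor is of order $\eps^2$, so we need only the leading term of the amplitude on the right. However, we need it for soft scalars and gluinos as well as for soft gluons.

If 3 and 4 are gluons, we take all $|\xi_I\rangle=|4\rangle$ and set $\eta_2=\eta_3=0$. The rest of the argument is unchanged.

\subsection*{A.2\quad The leading soft term}

We use the standard eikonal power counting \cite{BG2,CG} in an axial gauge. The numerator of a nearly on-shell hard propagator is then a sum over physical states, up to $\cO(\eps)$.

Each diagram is a hard four-point skeleton with purely soft subtrees attached. By dimensional analysis, a subtree with $m$ external legs, including the propagator of its root, scales as $\eps^{1-m}$ if the root is a boson and as $\eps^{3/2-m}$ if it is a fermion. A new vertex on an external hard line adds one propagator of order $1/\eps$. No other attachment adds a singular factor.

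The order $\eps^{-n}$ is therefore reached only if every subtree has a bosonic root and its own cubic vertex on an external line. The soft momenta can be neglected in these vertices. For a scalar root the vertex is then proportional to $\ab{pp}$, $[pp]$ or $p\cdot e(p)$, where $e(p)$ is a physical polarisation vector, and so it vanishes. For a gluon root it is the eikonal vertex, which preserves the species and helicity of the hard line. Fermionic roots cost at least $\eps^{1/2}$ each, and they occur in pairs because the soft state has even fermion number.

Summing the eikonal attachments gives the recursion (\ref{wilson}). An adjoint line is the product of a fundamental line $W_i$ and an antifundamental line $W_i^{-1}$. Hence, for the ordering in (\ref{main}),
\begin{equation}
\Omega(1^-2^+3^+4^-;\eta_c)=X(1)B_{ab}\;U_{3a}(P_0)U_{ab}(P_1)U_{b4}(P_2)+\cO(\eps^{1-n}).
\label{lead}
\end{equation}
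Here the Wilson lines are built from the gauge field of the classical ${\cal N}=4$ solution generated by the soft particles. They depend on the $\eta_c$ through that field.

\subsection*{A.3\quad Four supersymmetry variations}

Equation (\ref{main}) follows from (\ref{exact}) and (\ref{lead}) once we show that, for any product $O$ of dipoles,
\begin{equation}
\big(q^1q^2q^3q^4\,O\big)\big|_{\rm gluons}=\cD O .
\label{key}
\end{equation}
On the left we select a purely gluonic component after the multiplication. On the right only the Yang--Mills field (\ref{field}) appears.

Let $\delta_I$ be the supersymmetry variation of the fields with flavour $I$ and spinor parameter $\xi_I$. It maps solutions to solutions. On the one-particle wave function of $c$ it acts as multiplication by $\ab{\xi_Ic}\eta_c^I$, up to a gauge transformation and a constant normalisation. The one-particle wave functions determine the solution up to a gauge transformation, and $O$ is gauge invariant and linear in each of them. Therefore
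\begin{equation}
q^1q^2q^3q^4\,O=\rho\;\delta_1\delta_2\delta_3\delta_4\,O ,
\end{equation}
with a constant $\rho$ that depends only on conventions. This is the tree-level Ward identity for form factors \cite{FF}.

The operator $O$ is a functional of $\cA_\mu$ alone. By the Leibniz rule, the four variations are distributed in groups over its factors of $\cA_\mu$. If a factor receives one, two or three of them, it acquires a non-zero $SU(4)$ weight. Every term in it then contains a scalar or a gluino field, and these fields vanish when all the external particles are gluons. All four variations must therefore act on the same factor. The result is the \emph{first-order} variation of $O$ in the direction
\begin{equation}
\Delta_\mu=\rho\;\delta_1\delta_2\delta_3\delta_4\,\cA_\mu\big|_{{\rm scalars}\,=\,{\rm gluinos}\,=\,0}.
\end{equation}

This field is fixed by its quantum numbers. The first variation of $\cA_\mu$ is a gluino field, so $\Delta_\mu$ is a local gauge-covariant polynomial. It has dimension $1+4\times\frac12=3$, and so it is linear in $[\Pi_\lambda,G_{\nu\sigma}]$. That tensor contains the Lorentz representations $(\frac32,\frac12)$ and $(\frac12,\frac32)$, together with two vectors which vanish by the field equation and the Bianchi identity.

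The product of the four spinors (\ref{xi}) lies in $(2,0)\oplus(1,0)$. Each of these two representations forms exactly one vector with $(\frac32,\frac12)$, and none with $(\frac12,\frac32)$. There are thus two possible structures, and we may write
\begin{equation}
\Delta_\mu=\alpha V_\mu+\beta\,\ab{34}\,[\Pi_\mu,f]
\end{equation}
with numerical constants $\alpha$ and $\beta$. The two terms are independent, since only the first survives for $|3\rangle=|4\rangle$. The second is an infinitesimal gauge transformation and does not change $O$.

To find $\alpha$, take $O=U_{ij}(c)$ and select the component $c^-$. The left-hand side of (\ref{key}) is $X(c)U_{ij}(c^+)$. On the other hand, (\ref{pol}) and (\ref{V}) give
\begin{equation}
f(c^-)=\ab{4c}^2,\qquad
V_\mu(c^-)=-\tfrac12\ab{4c}^3\langle3|\gamma_\mu|c]=X(c)\,\cA_\mu(c^+)\big|_{r=3}.
\end{equation}
Hence $\alpha=1$. This proves (\ref{key}), and with it (\ref{main}).

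An insertion of the form $V_\mu$ is familiar as the highest component of the chiral superconnection in the duality between ${\cal N}=4$ amplitudes and polygonal Wilson loops \cite{SWL}. Here it acts on the physical eikonal lines, and the duality is not used.

\subsection*{A.4\quad The closed forms of the kernels}

Apply (\ref{key}) to $O=U_{i3}$, for which $\cD U_{i3}=E_iU_{i3}$. These equations determine $E_i(P)$ recursively in the length of $P$. If all helicities are positive the left-hand side vanishes, and so $E_i(P)=0$. If only $c=c_t$ has negative helicity, they read
\begin{equation}
\sum_{l=t}^mE_i(c_1\ldots c_l)\,U_{i3}(c_{l+1}^+\ldots c_m^+)=X(c)\,U_{i3}(c_1^+\ldots c_m^+).
\end{equation}
Insert (\ref{oneminus}) and divide by $U_{i3}(c_1^+\ldots c_m^+)$. With $c_{m+1}\equiv3$, the left-hand side becomes
\[
-\ab{3i}\ab{ic}\ab{4c}^3\sum_{l=t}^m\frac{\ab{c_lc_{l+1}}}{\ab{c_li}\ab{ic_{l+1}}}
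=-\ab{3i}\ab{ic}\ab{4c}^3\,\frac{\ab{c3}}{\ab{ci}\ab{i3}}=X(c),
\]
where the sum telescopes by the Schouten identity. This proves (\ref{oneminus}).

If all helicities are negative, choose $r=i$ for every gluon. In our normalisation the equal-helicity current of \cite{BG1} is
\begin{equation}
\cA_\mu(P)=\frac{(-1)^m\,k_P^\nu\,[i|\gamma_\nu\gamma_\mu|i]}{2\,[ic_1][c_1c_2]\cdots[c_mi]} .
\end{equation}
It satisfies $p_i\cdot\cA=0$, so $W_i=1$. Moreover, $\gamma^\mu\cA_\mu|4\rangle$ is proportional to $|i]$. The commutator terms in $f$ and in $p_i\cdot V$ therefore contain $[ii]$ and vanish. This leaves
\begin{equation}
f(P)=\frac{(-1)^m\langle4|k_P|i]^2}{[ic_1]\cdots[c_mi]},\qquad
p_i\cdot V(P)=\tfrac12\ab{3i}\langle4|k_P|i]\,f(P),
\end{equation}
which gives (\ref{allminus}).

\subsection*{A.5\quad The collinear limit}

The argument is a diagrammatic form of the usual counting of subleading collinear operators \cite{BGSW}. Choose a light-cone gauge with a generic reference direction, and eliminate the non-propagating field components. All propagators are then scalar. Within a jet a propagator is $\cO(\theta^{-2})$, a cubic vertex is $\cO(\theta)$, and a quartic vertex, including the instantaneous terms, is $\cO(1)$.

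A collinear subtree with $m$ external legs, $v_3$ cubic vertices and $v_4$ quartic vertices has $v_3+2v_4=m-1$. It contains $v_3+v_4$ propagators, counting that of its root, and so it scales as $\theta^{1-m}$. Summed over diagrams, its leading term is the ordinary splitting amplitude. If the $n+2$ final partons form $r$ maximal collinear subtrees, the diagram is therefore of order $\theta^{r-n-2}$, times a hard factor which is regular at $\theta=0$.

For $r=2$ the sum of the hard factors is the four-point function with the two quark legs off shell by $\cO(\theta^2)$. It is a smooth function of the momenta and vanishes on shell by (\ref{zero}). These diagrams therefore contribute $\cO(\theta^{2-n})$. The same bound holds for those with $r\ge4$.

For $r=3$, one jet consists of a fermion subtree and a gluon subtree. The hard factor is needed only at $\theta=0$, where it depends on the two subtrees only through the energy fractions, colours and helicities of their roots. By the case $n=1$ of the same counting, it equals the collinear limit of the five-parton amplitude.

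That amplitude vanishes for a positive-helicity gluon, and is given by (\ref{mhv}) for a negative-helicity one. For $c\parallel4$ the factor $\ab{4c}^3$ makes every ordering vanish. For $c\parallel3$ the factor $\ab{3c}$ does the same, except in the ordering $(3,c,a,b,4)$. There the substitutions $|c\rangle\to\sqrt z\,|3\rangle$ and $|3\rangle\to\sqrt{1-z}\,|3\rangle$ give
\begin{equation}
\frac{\ab{4c}^3}{\ab{ca}\ab{ab}\ab{b4}\ab{43}}\ \to\ \frac{z}{\sqrt{1-z}}\,\ab{43}^3B_{ab}.
\end{equation}
Multiplying by the three subtrees and summing over the ways of cutting $P$ gives (\ref{coll}).

\end{document}
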